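\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\oX}{\overline{X}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Entanglement from Layered Codes: Deterministic Bounded-Degree Graphs of Rank-Width at Least $n/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deterministic Graphs of Rank-Width at Least $n/4$}
\institute{}
\maketitle

\begin{abstract}
For every large $n$, we construct in deterministic polynomial time an $n$-vertex graph of bounded degree and rank-width at least $n/4$. No graph has rank-width above $\lceil n/3\rceil$. The previous deterministic bound, due to Cam, Gavoille, Le~Borgne and Martiel, was $n/15$, for a family of degree five. We also prove that this degree-five family has rank-width at least $(1/8-o(1))n$. The first result factors the adjacency matrix through a sparse multilevel code. The second combines a weighted elimination process with a spectral inequality.
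\keywords{rank-width \and graph state \and concatenated code \and Ramanujan graph}
\end{abstract}

\section{Introduction}

How much \emph{entanglement} can a shallow quantum circuit be guaranteed to create? For \emph{graph states} this is a question of linear algebra over $\F$. The entanglement entropy of $\ket{G}$ across a bipartition is the cut-rank of that bipartition in $G$ \cite{HEB04}. The entanglement width of $\ket{G}$ is then the \emph{rank-width} $\rw(G)$ of Oum and Seymour \cite{OS06,VMDB06}. A graph of bounded degree gives a circuit of bounded depth, so we look for sparse graphs whose rank-width is as large as possible.

An $n$-vertex graph has rank-width at most $\lceil n/3\rceil$. Lee, Lee and Oum \cite{LLO12} showed that dense random graphs come within an additive constant of this value, and that supercritical sparse random graphs have linear rank-width. Much less is known without randomness. Jel\'inek \cite{Jel10} determined the rank-width of the square grid by finding triangular submatrices in its cuts. Cam, Gavoille, Le~Borgne and Martiel \cite{CGLM26} carried this method over to expanders and Cartesian products. They proved that Morgenstern's $5$-regular Ramanujan graphs \cite{Mor94} have rank-width at least $n/15$, which is the best deterministic bound we know of. We raise it to $n/4$ in bounded degree and to $(1/8-o(1))n$ in degree five; see Table~\ref{tab:results}.

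\begin{table}[ht]
\caption{Entanglement width of graph states on $n$ qubits, and a number of CZ layers that suffices to prepare them with all-to-all connectivity.}\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
Graph & Deterministic? & Entanglement width & Depth\\
\hline
Dense random \cite{LLO12} & no & $n/3-O(1)$ & $O(n)$\\
Square grid \cite{Jel10} & yes & $\sqrt n-1$ & $4$\\
Hypercube \cite{CGLM26} & yes & $\Theta(n/\sqrt{\log n})$ & $\log_2 n$\\
$5$-regular Ramanujan \cite{CGLM26} & yes & $\ge n/15$ & $6$\\
\hline
$4$-regular Ramanujan (\textbf{new}) & yes & $\ge(1/12-o(1))n$ & $5$\\
$5$-regular Ramanujan (\textbf{new}) & yes & $\ge(1/8-o(1))n$ & $6$\\
Layered code (\textbf{new}) & yes & $\ge n/4$ & $O(1)$\\
\hline
\end{tabular}
\end{table}

\subsection{Main technical results}

Our main theorem reaches three quarters of the largest possible rank-width.

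\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a constant $\Delta$ such that, for every sufficiently large $n$, one can construct in deterministic polynomial time an $n$-vertex graph $G$ of maximum degree at most $\Delta$ with $\rw(G)\ge n/4$.
\end{restatable}

The constant $\Delta$ is very large, and we do not optimize it. Simply raising the degree does not help the method of \cite{CGLM26}, whose general bound for $d$-regular Ramanujan graphs is of order $n/d$. We instead build the adjacency matrix from a sparse generator matrix of a binary code.

The code combines two classical ideas: the multilevel concatenation of Blokh and Zyablov \cite{BZ74}, and the redistribution of symbols along an expander of Alon, Edmonds and Luby \cite{AEL95}. A transfer theorem (Theorem~\ref{thm:transfer}) reduces the analysis of all cuts to the maximum of a function of two real variables. With a single type of inner block it gives the following bound on the cut-rank $\rho_G$.

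\begin{restatable}{theorem}{thmcut}\label{thm:cut}
For every fixed $\varepsilon>0$ and every sufficiently large $n$, one can construct in deterministic polynomial time an $n$-vertex graph $G$, of maximum degree bounded in terms of $\varepsilon$, in which every cut $(X,\oX)$ satisfies
\[
\rho_G(X)\ \ge\ \frac{|X||\oX|}{n}-\varepsilon n .
\]
\end{restatable}

The corresponding estimate in \cite{CGLM26} is $\frac{3}{10}|X||\oX|/n$. Theorem~\ref{thm:cut} gives rank-width $(2/9-\varepsilon)n$. To reach $n/4$ we use two types of blocks, whose layers are shifted against each other.

Our last theorem improves the bound of \cite{CGLM26} without changing the graphs.

\begin{restatable}{theorem}{thmfive}\label{thm:five}
Morgenstern's $5$-regular Ramanujan graphs, an infinite family constructible in deterministic polynomial time, satisfy $\rw(G)\ge n/8-O(n/\log n)$, where $n=|V(G)|$.
\end{restatable}

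The same proof shows that degree four is enough to pass $n/15$ (Remark~\ref{rem:four}).

\section{Preliminary Notions}

Graphs are finite and simple. Ranks are taken over $\F$, and eigenvalues over the reals. We write $t_+=\max(t,0)$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. For a matrix $M$, the submatrix with rows $S$ and columns $T$ is $M[S,T]$, and $M[S]$ keeps all the columns.

\subsection{Cut-rank and rank-width}

Let $G=(V,E)$ have $n\ge2$ vertices and adjacency matrix $A_G$. For $X\subseteq V$ put $\oX=V\setminus X$. The \emph{cut-rank} of $X$ is $\rho_G(X)=\rk A_G[X,\oX]$.

Consider a tree with leaf set $V$ and inner nodes of degree three. Each of its edges defines a cut of $G$, and the width of the tree is the largest rank of these cuts. The \emph{rank-width} $\rw(G)$ is the least width of such a tree. A cut is \emph{balanced} if $n/3\le|X|\le2n/3$. Every such tree has an edge that defines a balanced cut, which gives the following standard fact.

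\begin{lemma}[see {\cite[Lemma~2.1]{LLO12}}]\label{lem:balanced}
The rank-width of $G$ is at least the minimum of $\rho_G(X)$ over all balanced cuts.
\end{lemma}

\subsection{From matrices to graphs}

Let $U$ be a binary matrix with rows indexed by $V$ and an even number $k$ of columns. Let $J=J_0+J_0^{\mathsf T}$ be the adjacency matrix of a perfect matching on the columns, where $J_0$ is its upper triangular part. Over $\F$, the matrix $UJU^{\mathsf T}$ is the sum of $UJ_0U^{\mathsf T}$ and its transpose. It is therefore symmetric with zero diagonal, and is the adjacency matrix of a graph $G(U)$ on $V$.

\begin{lemma}\label{lem:factor}
For every $X\subseteq V$, we have $\rho_{G(U)}(X)\ge\rk U[X]+\rk U[\oX]-k$. If each row and each column of $U$ has at most $t$ ones, then $G(U)$ has maximum degree at most $t^2$.
\end{lemma}

\begin{proof}
The matrix of the cut is $U[X]\,J\,U[\oX]^{\mathsf T}$ and $J$ is invertible, so the first claim is Sylvester's rank inequality. Each row of $UJU^{\mathsf T}$ is a sum of at most $t$ rows of $U^{\mathsf T}$, which gives the second. \qed
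\end{proof}

When $U$ has rank $k$, the right-hand side is the connectivity function of the binary matroid of its rows. Oum \cite{Oum05} identified this function with the cut-rank of a fundamental graph of the matroid. We use $G(U)$ instead because it inherits the sparsity of $U$.

\subsection{Local matrices and samplers}

We need two ingredients. The first is used only at constant size, where exhaustive search finds it.

\begin{lemma}\label{lem:gadget}
For every $m\ge1$ there is a binary $m\times m$ matrix $M_m$ such that $\rk M_m[S,T]\ge\min(|S|,|T|)-2\sqrt m$ for all sets $S$ of rows and $T$ of columns.
\end{lemma}

\begin{proof}
It suffices to treat square submatrices. Let $t=\lfloor2\sqrt m\rfloor+1$. The space $\F^j$ has at most $4\cdot2^{t(j-t)}$ subspaces of dimension $t$. A uniformly random $j\times j$ matrix vanishes on a given one with probability $2^{-tj}$, so it has nullity at least $t$ with probability at most $4\cdot2^{-t^2}$. There are at most $4^m$ square submatrices, and $t^2>4m\ge2m+2$. A union bound finishes the proof. \qed
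\end{proof}

\begin{lemma}\label{lem:sampler}
For every $\delta>0$ there is an integer $D_0$ with the following property. For every positive multiple $D$ of $D_0$ and every square $N$, one can construct in polynomial time a symmetric $N\times N$ matrix $H$ of nonnegative integers, with row sums $D$, such that
\begin{equation}\label{eq:sampler}
\sum_{u=1}^N\Bigl|\sum_{v\in Z}H_{uv}-\frac{D|Z|}{N}\Bigr|\ \le\ \frac{\delta DN}{2}
\qquad\text{for all }Z\subseteq\{1,\dots,N\}.
\end{equation}
\end{lemma}

\begin{proof}
For every square $N$, the Margulis--Gabber--Galil multigraph on $N$ vertices is $8$-regular, and its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ \cite[Theorem~8.2]{HLW06}. Choose $j$ with $(5\sqrt2/8)^j\le\delta$ and put $D_0=8^j$. Let $H$ be $D/D_0$ times the $j$-th power of its adjacency matrix. The vector $f=\mathbf 1_Z-\frac{|Z|}{N}\mathbf 1$ is orthogonal to $\mathbf 1$ and has norm at most $\sqrt N/2$. Hence $\|Hf\|_1\le\sqrt N\,\|Hf\|_2\le\delta DN/2$. \qed
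\end{proof}

\section{Lower-Bounding Rank-Width from Layered Codes}\label{sec:codes}

The vertices will be divided into blocks of constant size. Each block encodes a stack of layers, and each layer carries its own outer code. A set $X$ that contains a given fraction of a block acts, for the purpose of rank, like the same fraction of its lowest layers. Rank is lost when the blocks together take more symbols from a layer than its outer code has dimensions. We choose these dimensions so that no cut loses much.

\subsection{A general transfer theorem}

A \emph{profile} consists of integers $h>b\ge0$, the \emph{height} and the \emph{shift}, and a \emph{capacity} function $\kappa\colon(0,\mu]\to[0,2]\cap\mathbb Q$, where $\mu=h-b$. We require $\kappa$ to be constant on each interval $(j-1,j]$ with $j$ an integer, and to satisfy
\begin{equation}\label{eq:symmetric}
\kappa(s)+\kappa(\mu-s)=2\qquad\text{for non-integer }s\in(0,\mu).
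\end{equation}
In particular $\int_0^\mu\kappa=\mu$. For $x,y\in[0,h]$, define the \emph{load}
\[
\Lambda_{x,y}(s)=[s\le x-b]+[s\le y].
\]
For $p\in[0,1]$, put $z=2p-(x+y)/h$ and define the \emph{loss}
\begin{equation}\label{eq:loss}
\begin{aligned}
\Gamma_p(x,y)={}&bz+(x-\mu)_++(y-\mu)_+\\
&+\int_0^\mu(\Lambda_{x,y}+z-\kappa)_+\,ds+\int_0^\mu(\Lambda_{y,x}+z-\kappa)_+\,ds .
\end{aligned}
\end{equation}
Finally, let
\[
\varphi(p)=p-\frac1{2h}\max_{0\le x,y\le h}\Gamma_p(x,y).
\]

\begin{theorem}\label{thm:transfer}
Fix a profile and $\varepsilon>0$. For every sufficiently large $n$, one can construct in deterministic polynomial time an $n$-vertex graph $G$, of maximum degree bounded independently of $n$, such that every cut satisfies
\begin{equation}\label{eq:transfer}
\rho_G(X)\ \ge\ \bigl(\varphi(|X|/n)-\varepsilon\bigr)\,n .
\end{equation}
Moreover, $\rw(G)\ge(\varphi(1/3)-\varepsilon)\,n$.
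\end{theorem}

\begin{proof}
Choose a positive integer $L$, then $\delta>0$, then an even multiple $D$ of the integer $D_0$ of Lemma~\ref{lem:sampler}, so that $D\kappa$ takes integer values and
\[
\eta:=\frac2L+\delta+\frac4{\sqrt D}\ \le\ \frac\varepsilon4 .
\]
Put $m=hLD$. Assume for now that $n=2mN$ with $N$ a square, and take $H$ from Lemma~\ref{lem:sampler}.

\paragraph{Construction.}
Divide the vertices into \emph{blocks} $A_1,\dots,A_N$ and $B_1,\dots,B_N$, each of size $m$. Give each block $m$ auxiliary objects, called \emph{cells}, arranged in $hL$ \emph{layers} of $D$ cells. The layers of $A_v$ are numbered $1-bL,\dots,\mu L$. Those of $B_v$ are numbered $1,\dots,hL$.

We create variables, each attached to one layer number, and assign to every cell $c$ an $\F$-linear form $W_c$ in the variables of its layer.
\begin{itemize}
\item If $c$ is in a layer $i\le0$, then $W_c$ is a new variable, used by no other cell.
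\item If $c$ is in a layer $i>\mu L$, then $W_c=0$.
\item For $1\le i\le\mu L$, partition the cells of layer $i$ into \emph{groups} $(i,u)$, with $1\le u\le N$. For each $v$, group $(i,u)$ takes $H_{uv}$ cells from $A_v$ and $H_{uv}$ cells from $B_v$, so it has $2D$ cells. The group receives $k_i=D\kappa(i/L)$ new variables. Its $2D$ forms are given by the rows of the matrix formed by the first $k_i$ columns of $M_{2D}$.
\end{itemize}
The number of variables is $k=LDN\bigl(b+\int_0^\mu\kappa\bigr)=n/2$, which is even.

In each block, index the rows of $M_m$ by the vertices and its columns by the cells. Give the vertex $a$ the form $\sum_cM_m[a,c]\,W_c$, where $c$ runs over the cells of its block. These forms are the rows of an $n\times k$ matrix $U$, and we take $G=G(U)$.

A cell involves at most $2D$ variables, and a variable occurs in at most $2D$ cells. Thus each row and column of $U$ has at most $2Dm$ ones. By Lemma~\ref{lem:factor}, the maximum degree of $G$ is at most $(2Dm)^2$.

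\paragraph{Triangularity.}
Fix $X\subseteq V$ and put
\[
x_v=\frac{|X\cap A_v|}{LD},\qquad y_v=\frac{|X\cap B_v|}{LD}.
\]
These numbers lie in $[0,h]$. \emph{Select} all cells in the lowest $\lfloor Lx_v\rfloor$ layers of $A_v$ and in the lowest $\lfloor Ly_v\rfloor$ layers of $B_v$. Let $r_i$ be the rank of the forms of all selected cells in layer $i$. We claim that
\begin{equation}\label{eq:triangular}
\rk U[X]\ \ge\ \sum_ir_i-4N\sqrt m .
\end{equation}

Consider one block. Let $S$ be its set of vertices in $X$, and let $T$ be its set of selected cells. Since $|T|\le|S|$, Lemma~\ref{lem:gadget} shows that the rows of $M_m[S,T]$, together with at most $2\sqrt m$ unit vectors, span $\F^T$. Append to $U[X]$ the forms of the cells corresponding to these unit vectors. Over all $2N$ blocks, this raises the rank by at most $4N\sqrt m$.

For each selected cell $c$, the enlarged row space contains a form
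\[
W_c+\text{(a sum of forms of unselected cells of the same block)}.
\]
Those unselected cells lie in strictly higher layers than $c$. When selected cells and variables are ordered by layer, these forms therefore make up a block triangular matrix. Its diagonal blocks have ranks $r_i$, which proves \eqref{eq:triangular}.

\paragraph{Counting.}
Write $\avg_v$ for the average over $1\le v\le N$. The forms in the layers $i\le0$ are distinct variables, so
\begin{equation}\label{eq:free}
\sum_{i\le0}r_i\ \ge\ LDN\Bigl(\avg_v\min(x_v,b)-\frac1L\Bigr).
\end{equation}

Put $\overline\Lambda=\avg_v\Lambda_{x_v,y_v}$, and let $1\le i\le\mu L$. Layer $i$ of $A_v$ is selected exactly when $i/L\le x_v-b$. Layer $i$ of $B_v$ is selected exactly when $i/L\le y_v$. Apply \eqref{eq:sampler} to these two sets of indices $v$. If $a_{i,u}$ is the number of selected cells in group $(i,u)$, we get
\[
\sum_u\bigl|a_{i,u}-D\overline\Lambda(i/L)\bigr|\le\delta DN .
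\]
Different groups use disjoint sets of variables. Hence Lemma~\ref{lem:gadget} gives
\begin{equation}\label{eq:layer}
\begin{aligned}
r_i&\ge\sum_u\bigl(\min(k_i,a_{i,u})-2\sqrt{2D}\bigr)\\
&\ge DN\Bigl(\min\bigl(\kappa(i/L),\overline\Lambda(i/L)\bigr)-\delta-\frac3{\sqrt D}\Bigr).
\end{aligned}
\end{equation}
The function $\kappa$ is constant on each interval $(\frac{i-1}L,\frac iL]$, and $\overline\Lambda$ is nonincreasing with values in $[0,2]$. Therefore
\[
\frac1L\sum_{i=1}^{\mu L}\min\bigl(\kappa(i/L),\overline\Lambda(i/L)\bigr)\ \ge\ \int_0^\mu\min(\kappa,\overline\Lambda)\,ds-\frac2L .
\]
Combine this with \eqref{eq:triangular}, \eqref{eq:free} and \eqref{eq:layer}. Since $LDN=n/(2h)$ and $4N\sqrt m\le2n/\sqrt D$, we obtain
\begin{equation}\label{eq:rank}
\rk U[X]\ \ge\ \frac n{2h}\Bigl(\avg_v\min(x_v,b)+\int_0^\mu\min(\kappa,\overline\Lambda)\,ds\Bigr)-\eta n .
\end{equation}

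\paragraph{Reduction to two variables.}
Let $p=|X|/n$ and $z_v=2p-(x_v+y_v)/h$. Then $\avg_vz_v=0$, so $\overline\Lambda=\avg_v(\Lambda_{x_v,y_v}+z_v)$. Define
\[
\psi(x,y,z)=\min(x,b)+\int_0^\mu\min(\kappa,\Lambda_{x,y}+z)\,ds .
\]
The map $t\mapsto\min(\kappa(s),t)$ is concave. By Jensen's inequality, \eqref{eq:rank} implies
\[
\rk U[X]\ge\frac n{2h}\avg_v\psi(x_v,y_v,z_v)-\eta n .
\]
The same holds for $\oX$, with $(h-x_v,h-y_v,-z_v)$ in place of $(x_v,y_v,z_v)$.

We now compute the sum of the two values of $\psi$. From $\min(\kappa,t)=t-(t-\kappa)_+$ we get
\[
\psi(x,y,z)=x+y-(y-\mu)_++\mu z-\int_0^\mu(\Lambda_{x,y}+z-\kappa)_+\,ds .
\]
Also, $\Lambda_{h-x,h-y}(\mu-s)=2-\Lambda_{y,x}(s)$ for almost all $s$. Substituting $\mu-s$ for $s$ and using \eqref{eq:symmetric} gives
\[
\psi(h-x,h-y,-z)=h-(x-\mu)_+-\int_0^\mu(\Lambda_{y,x}+z-\kappa)_+\,ds .
\]
For $z=2p-(x+y)/h$ we have $x+y+\mu z=2hp-bz$, and so
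\begin{equation}\label{eq:identity}
\psi(x,y,z)+\psi(h-x,h-y,-z)-h=2hp-\Gamma_p(x,y).
\end{equation}
As $k=n/2$, Lemma~\ref{lem:factor} yields
\[
\rho_G(X)\ \ge\ \frac n{2h}\avg_v\bigl(2hp-\Gamma_p(x_v,y_v)\bigr)-2\eta n\ \ge\ \bigl(\varphi(p)-\varepsilon/2\bigr)n .
\]

\paragraph{Conclusion.}
For general $n$, take the largest square $N$ with $2mN\le n$ and add $O(\sqrt n)$ isolated vertices. The function $\varphi$ is Lipschitz by \eqref{eq:loss}, so this costs $O(\sqrt n)$ in the last bound. Thus \eqref{eq:transfer} holds for all large $n$.

Each $\Gamma_p(x,y)$ is convex in $p$, so $\varphi$ is concave. Replacing $(p,x,y)$ by $(1-p,h-x,h-y)$ changes the sign of $z$ and preserves the left side of \eqref{eq:identity}. Hence $\varphi(1-p)=\varphi(p)$. It follows that $\varphi\ge\varphi(1/3)$ on $[1/3,2/3]$, and Lemma~\ref{lem:balanced} gives the rank-width bound. \qed
\end{proof}

\subsection{A bound for every cut}

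\thmcut*

\begin{proof}
Take $b=0$, and $\kappa=(2h-2j+1)/h$ on $(j-1,j]$ for $1\le j\le h$. This is a profile, and $\kappa(s)\ge2(1-s/h)-1/h$. Write $\{t\}$ for the fractional part of $t$. For $\tau\in[0,h]$ and almost all $s\in(0,h]$,
\[
[s\le\tau]+p-\frac\tau h-\Bigl(1-\frac sh\Bigr)=p-\Bigl\{\frac{\tau-s}h\Bigr\}.
\]
The positive part of this function has integral $hp^2/2$ over $(0,h]$. The expression $\Lambda_{x,y}+z-\kappa$ is at most $1/h$ plus the sum of these functions for $\tau=x$ and $\tau=y$. Each integral in \eqref{eq:loss} is therefore at most $hp^2+1$, and $\varphi(p)\ge p(1-p)-1/h$. Apply Theorem~\ref{thm:transfer} with $h\ge2/\varepsilon$ and error $\varepsilon/2$. \qed
\end{proof}

\subsection{A shifted profile}

With a shift $b>0$, the two integrals in \eqref{eq:loss} favour different cuts. For fixed $x+y$, the interval on which $\Lambda_{x,y}=2$ is longest when $x=y+b$. For $\Lambda_{y,x}$ it is longest when $y=x+b$. A cut cannot do both, and the next profile takes advantage of this.

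\begin{lemma}\label{lem:profile}
Let $h=21$ and $b=5$, and let $\kappa$ equal $4/3$ on $(0,7]$, $1$ on $(7,9]$ and $2/3$ on $(9,16]$. Then $\Gamma_{1/3}(x,y)\le71/21$ for all $x,y\in[0,21]$.
\end{lemma}

By convexity it suffices to check three line segments, on which $\Gamma_{1/3}$ is piecewise quadratic. The full proof is in Appendix~\ref{app:profile}.

\thmmain*

\begin{proof}
The data of Lemma~\ref{lem:profile} satisfy \eqref{eq:symmetric}, so they form a profile. For this profile,
\[
\varphi(1/3)\ \ge\ \frac13-\frac{71}{882}=\frac{223}{882}=\frac14+\frac5{1764}.
\]
Apply Theorem~\ref{thm:transfer} with $\varepsilon=5/1764$. \qed
\end{proof}

\section{Ramanujan Graphs of Degree Five}

For a bipartite graph $F$, let $\rk F$ be the rank of its bi-adjacency matrix. If $C$ is the bipartite graph formed by the edges of $G$ across a cut $(X,\oX)$, then $\rho_G(X)=\rk C$.

As in \cite{CGLM26}, we use the spectrum of $G$ to count paths of length two. We make two changes. The rank is bounded by an elimination process that also adds rows and columns to each other. In addition, the spectral inequality is applied to a three-valued function built from that process, in place of the indicator of $X$.

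\subsection{Rank in graphs of large girth}

Deleting a vertex of $F$ never increases its rank. The two following operations, which go back to the matching algorithm of Karp and Sipser \cite{KS81}, lower it by exactly one.
\begin{itemize}
\item \emph{Leaf removal.} If $v$ has degree one, delete its neighbour $u$. The column of $u$ is the only one with a nonzero entry in row $v$, so it is independent of the others.
\item \emph{Contraction.} Suppose that $v$ has degree two, and that its neighbours $u,u'$ have no other common neighbour. Contract the path $uvu'$ to one vertex on the side of $u$. This amounts to adding column $u$ to column $u'$, followed by a leaf removal at $v$.
\end{itemize}
Leaf removal is a standard tool for the rank of sparse random graphs; see \cite{GKSS23}. For related bounds on uniquely restricted matchings in graphs without short cycles, see \cite{FR18}.

Give a vertex of degree $c$ the weight $w(c)=\min(3c,\,6,\,16-3c)$. For $c=0,1,\dots,5$ the weights are $0,3,6,6,4,1$. Put $w(F)=\sum_vw(\deg_Fv)$.

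\begin{lemma}\label{lem:girth}
Let $g\ge1$ be an integer, and let $F$ be a bipartite graph with no cycle of length at most $6g$. Then $\rk F\ge w(F)/16-|V(F)|/g$.
\end{lemma}

\begin{proof}
We reduce $F$ to an edgeless graph in rounds. The \emph{cost} of an operation is the amount by which it decreases the total weight. The difference $w(c)-w(c-1)$ is at most $3$ for all $c\ge1$, equals $0$ for $c=3$, and is at most $-2$ for $c\ge4$. In particular, deleting a vertex of degree $c$ costs at most $w(c)+3c\le16$.

Consider a contraction at a vertex whose neighbours have degrees $2\le a\le a'$. It costs $6+w(a)+w(a')-w(a+a'-2)$, which equals
\begin{equation}\label{eq:contract}
12\ \text{ if }a=2,\qquad14\ \text{ if }a=a'=3,\qquad15\ \text{ if }a=3<a',\qquad16\ \text{ if }a\ge4 .
\end{equation}

Each current vertex represents a connected set of vertices of $F$, and these sets are disjoint. After each round we delete every vertex that represents more than $g$ vertices. There are at most $|V(F)|/g$ such deletions in all, with total cost at most $16|V(F)|/g$. At the start of a round the current graph therefore has no cycle of length at most six, since such a cycle would give one of length at most $6g$ in $F$.

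While an edge remains, apply the first rule that is available.
\begin{enumerate}
\item If some vertex has degree one, perform a leaf removal. The rank drops by one, and the cost is at most $16$.
\item If some vertex has degree two, contract at it. The rank drops by one, and the cost is at most $16$ by \eqref{eq:contract}.
\item Otherwise every nonisolated vertex has degree at least three. Let $u$ have maximum degree $d$, and let $v_1,\dots,v_j$ be its neighbours of degree three. Delete $u$, and then contract at each $v_i$. If both remaining neighbours of $v_i$ had degree at least four, also delete the vertex produced by this contraction.
\end{enumerate}

Rule 3 lowers the rank by at least $j$. We show that it costs at most $16j$. Distinct paths of length at most three from $u$ have distinct ends, so the operations at different $v_i$ affect disjoint sets of vertices.

Deleting $u$ costs at most $w(d)-2(d-j)$. If the vertex produced at $v_i$ is kept, the contraction costs at most $15$ by \eqref{eq:contract}. If it is deleted, we have removed three vertices of total weight at most $6+4+4$. Their other neighbours have degree at least three and lose one edge each, which costs nothing more. So each $v_i$ costs at most $15$. If $d\ge4$, then $w(d)\le4\le2d-j$, and the round costs at most
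\[
w(d)-2(d-j)+15j\le16j .
\]
If $d=3$, every nonisolated vertex has degree three. Then $j=3$, and the round costs $6+3\cdot14=16j$.

Each round removes an edge, and the final graph has weight and rank zero. Adding up all the costs gives $w(F)\le16\rk F+16|V(F)|/g$. \qed
\end{proof}

\subsection{A three-valued test function}

\begin{proposition}\label{prop:five}
Let $G$ be a connected $5$-regular graph on $n$ vertices whose eigenvalues other than $5$ have absolute value at most $4$. If $G$ has no cycle of length at most $6g$, where $g\ge1$ is an integer, then every balanced cut satisfies $\rho_G(X)\ge n/8-n/g$.
\end{proposition}

\begin{proof}
Let $C$ be the bipartite graph on $V$ formed by the edges across the cut. Perform leaf removals on $C$ for as long as possible. Let $S$ be the set of deleted vertices, and put $\ell=|S|$ and $F=C-S$. Then $F$ has no vertex of degree one, and $\rho_G(X)=\ell+\rk F$. In particular $\ell\le n/2$. By Lemma~\ref{lem:girth},
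\begin{equation}\label{eq:core}
\rho_G(X)\ \ge\ \frac{16\ell+w(F)}{16}-\frac ng .
\end{equation}

Let $f\colon V\to\mathbb R$ equal $1/2$ on $S$, $1$ on $X\setminus S$ and $0$ on $\oX\setminus S$. Put $\sigma=\sum_vf(v)$. Then $\|f\|^2=\sigma-\ell/4$, and $\sigma$ lies between $n/3-\ell/2$ and $2n/3+\ell/2$. Hence
\begin{equation}\label{eq:variance}
\|f\|^2-\frac{\sigma^2}n=\frac{\sigma(n-\sigma)}n-\frac\ell4
\ \ge\ \frac{2n}9-\frac\ell6-\frac{\ell^2}{4n}-\frac\ell4
\ \ge\ \frac{2n}9-\frac{13\ell}{24}.
\end{equation}

Let $Q$ be the sum of $(f(u)-f(u'))^2$ over all unoriented paths $uvu'$ of length two in $G$. Summing first over the paths with a given middle vertex, and then using the eigenvalue bound, we get
\begin{equation}\label{eq:lower}
Q=25\|f\|^2-\|A_Gf\|^2\ \ge\ 9\Bigl(\|f\|^2-\frac{\sigma^2}n\Bigr)\ \ge\ 2n-\frac{39\ell}8 .
\end{equation}

We now bound $Q$ from above. At most $20\ell$ paths have an end in $S$, and each contributes at most $1/4$. Any other path contributes $1$ if its ends are on opposite sides of the cut, and $0$ otherwise. A vertex of $S$ is the middle of at most $2\cdot3=6$ paths with ends on opposite sides.

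It remains to count the contributing paths that avoid $S$. Such a path consists of an edge of $F$ and an edge that does not cross the cut. A vertex of degree $c$ in $F$ is thus the middle of at most $c(5-c)$ of them. Since $c\in\{0,2,3,4,5\}$, we have $c(5-c)\le w(c)$. Altogether,
\[
Q\le5\ell+6\ell+w(F).
\]
With \eqref{eq:lower} this gives $2n\le(11+\frac{39}8)\ell+w(F)\le16\ell+w(F)$. The result follows from \eqref{eq:core}. \qed
\end{proof}

\thmfive*

\begin{proof}
For each prime power $q$, Morgenstern \cite[Theorems~4.13 and~5.13]{Mor94} gives an explicit infinite family of connected nonbipartite $(q+1)$-regular graphs of girth $\Omega(\log n)$, whose nontrivial eigenvalues have absolute value at most $2\sqrt q$. Take $q=4$. Apply Proposition~\ref{prop:five} with $g=\Omega(\log n)$, and then Lemma~\ref{lem:balanced}. \qed
\end{proof}

\begin{remark}\label{rem:four}
For $q=3$ the graphs are $4$-regular, and \eqref{eq:core} and \eqref{eq:variance} are unchanged. The spectral bound becomes $Q=16\|f\|^2-\|A_Gf\|^2\ge\frac{8n}9-\frac{13\ell}6$. Since $c(4-c)\le\frac23w(c)$ for $c\in\{0,2,3,4\}$, the path count becomes $Q\le3\ell+4\ell+\frac23w(F)$. Hence $\frac{8n}9\le\frac23(16\ell+w(F))$, and these graphs have rank-width at least $n/12-O(n/\log n)$.
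\end{remark}

\section{Applications to Quantum States and Discussion}

\subsection{Graph state preparation}

The state $\ket G$ is obtained from $\ket+^{\otimes n}$ by one CZ gate per edge. These gates commute, so a proper edge colouring schedules them in at most $\Delta(G)+1$ layers when any two qubits can interact. The Schmidt rank across a cut is $2^{\rho_G(X)}$ \cite{HEB04}.

Theorem~\ref{thm:main} thus gives a deterministic circuit of constant depth whose output has at least $n/4$ ebits across every balanced cut. An exact subcubic tree tensor network for this state, with one qubit per leaf, needs a bond of dimension at least $2^{n/4}$. The depth is far too large for experiments. With six layers, Theorem~\ref{thm:five} raises the guaranteed bond dimension from $2^{n/15}$ to $2^{(1/8-o(1))n}$.

\subsection{Relation to other width parameters}

Clique-width is at least rank-width \cite{OS06}, so our bounds hold for it too. The proof of Theorem~\ref{thm:main} also bounds $\rk U[X]+\rk U[\oX]-\rk U$ from below on every balanced cut. It therefore gives deterministic binary matroids on $n$ elements with branch-width at least $n/4$. For the closely related tree-width of MDS and Reed--Muller codes, see Kashyap and Thangaraj \cite{KT11}. Our arguments do not produce induced matchings, so they give no bound on mim-width.

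\subsection{Final remarks}

We have not closed the gap between $n/4$ and $n/3$. The profile of Lemma~\ref{lem:profile} was chosen so that it can be checked by hand, and we do not claim that it is optimal. By Lemma~\ref{lem:factor}, rank-width $(1/3-2\varepsilon)n$ would follow from an $n\times n/2$ binary matrix with $\rk U[X]\ge\min(|X|,n/2)-\varepsilon n$ for all $X$. Such matrices exist by Lemma~\ref{lem:gadget}. Can they be constructed in deterministic polynomial time, and can they be made sparse?

\appendix

\section{Deferred proof: the shifted profile}\label{app:profile}

We prove Lemma~\ref{lem:profile}. Here $\mu=16$. Put $t=x+y$, so that $21z=14-t$. Let $\gamma=21\kappa-14$, which equals $14$ on $(0,7]$, $7$ on $(7,9]$ and $0$ on $(9,16]$. The function $T=21\,\Gamma_{1/3}$ is
\begin{equation}\label{eq:T}
\begin{aligned}
T(x,y)={}&70-5t+21(x-16)_++21(y-16)_+\\
&+\int_0^{16}(21\Lambda_{x,y}-t-\gamma)_+\,ds+\int_0^{16}(21\Lambda_{y,x}-t-\gamma)_+\,ds .
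\end{aligned}
\end{equation}
It is symmetric in $x$ and $y$. We must show that $T\le71$ on $[0,21]^2$.

\paragraph{Reduction to three segments.}
Fix $t$. For $0<s\le16$ define
\[
\alpha(s)=(21-t-\gamma(s))_+,\qquad\beta(s)=\min\bigl(21,(42-t-\gamma(s))_+\bigr).
\]
An integrand in \eqref{eq:T} equals $0$, $\alpha$ or $\alpha+\beta$ when the load is $0$, $1$ or $2$ respectively. Extend $\alpha$ and $\beta$ by $0$ for $s\le0$, and by $21$ for $s>16$. Both functions are nondecreasing. Hence $\mathcal A(u)=\int_0^u\alpha$ and $\mathcal B(u)=\int_0^u\beta$ are convex. We have
\begin{multline*}
21(y-16)_++\int_0^{16}(21\Lambda_{x,y}-t-\gamma)_+\,ds\\
=\mathcal A\bigl(\max(x-5,y)\bigr)+\mathcal B\bigl(\min(x-5,y)\bigr),
\end{multline*}
and likewise with $x$ and $y$ exchanged.

On the line $x+y=t$, the function $T$ is therefore convex on each of the pieces $x-y\le-5$, $|x-y|\le5$ and $x-y\ge5$. Its maximum on this line, within the square, is attained where $|x-y|=5$ or on the boundary of the square. By symmetry, it suffices to treat the segments $y=0$, $x=21$ and $x=y+5$.

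\paragraph{The segment $y=0$.}
Here $t=x$, and $T-70=\mathcal A(x)+\mathcal A(x-5)-5x$. For $x\le5$ this equals $2x-x^2\le1$. For $5\le x\le7$ it equals $(7-x)(2x-5)-5x\le18-25<0$. For $x\ge7$, the function $\alpha$ vanishes on $(0,7]$ and is at most $21-x$ on $(7,16]$. Thus
\[
T-70\ \le\ (21-x)\bigl(\min(x,16)-7+(x-12)_+\bigr)+21(x-16)_+-5x .
\]
The right side equals
\[
\begin{cases}
-x^2+23x-147<0&\text{on }[7,12],\\
-2(x-14)^2-7<0&\text{on }[12,16],\\
(21-x)(x-19)\le1&\text{on }[16,21].
\end{cases}
\]

\paragraph{The segment $x=21$.}
Passing from $(0,y)$ to $(21,y)$ raises both loads by one throughout $(0,16]$, and raises $t$ by $21$. The integrals in \eqref{eq:T} do not change. The other terms change by $-105+105=0$. Hence $T(21,y)=T(0,y)=T(y,0)\le71$.

\paragraph{The segment $x=y+5$.}
Here $0\le y\le16$ and $t=2y+5$. For $j=1,2$, let $I_j(u,u')$ be the integral of $(21j-t-\gamma)_+$ over $(u,u']\cap(0,16]$. Then
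\[
T=45-10y+21(y-11)_++I_2(0,y)+I_2(0,y-5)+I_1(y-5,y+5).
\]
The integrands are the positive parts of the following entries.
\[
\begin{array}{c|ccc}
 &\ (0,7]\ &\ (7,9]\ &\ (9,16]\ \\ \hline
I_1&2-2y&9-2y&16-2y\\
I_2&\ 23-2y\ &\ 30-2y\ &\ 37-2y\
\end{array}
\]
The second column of the next table bounds $T-(45-10y)$ from above, and the third column is the resulting bound on $T$. The last column bounds that quadratic over all real $y$.
\[
\small
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c}
y&\text{bound on }T-(45-10y)&\text{bound on }T&\le\\ \hline
{[0,1]}&y(23-2y)+(y+5)(2-2y)&-4y^2+5y+55&57\\
{[1,2]}&y(23-2y)&-2y^2+13y+45&67\\
{[2,4]}&y(23-2y)+(y-2)(9-2y)&-4y^2+26y+27&70\\
{[4,5]}&y(23-2y)+2+(y-4)(16-2y)&-4y^2+37y-17&69\\
{[5,7]}&(2y-5)(23-2y)+(y-4)(16-2y)&-6y^2+70y-134&71\\
{[7,8]}&(2y-5)(23-2y)+(y-4)(16-2y)+7(y-7)&-6y^2+77y-183&65\\
{[8,11]}&(2y-5)(23-2y)+7(y-7)+7(y-8)&-4y^2+60y-175&50\\
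{[11,16]}&21(y-11)+14+4(32-2y)+(y-7)(37-2y)&-2y^2+54y-303&62
\end{array}
\]
The second column is exact except in three rows. On $[4,5]$ we used $2(9-2y)_+\le2$. On $[8,11]$ we used $(y-9)_+\le y-8$. On $[11,16]$, the term $I_1$ vanishes. The two terms $I_2$ together cover lengths at most $14$, $4$ and $y-7$ in the three intervals, where the integrands are at most $1$, $32-2y$ and $37-2y$ respectively.

Thus $T\le71$ on all three segments, and hence on the whole square. \qed

\end{document}
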